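\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cn}{\mathcal{CN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dfd}{d_{\mathrm{fd}}}

\begin{document}

\title{Cooperative Multiplexing in Relay Networks\\ of Arbitrary Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal diversity multiplexing tradeoff (DMT) of a Rayleigh fading network with any number of full-duplex relays, any numbers of antennas and any placement of the nodes. At high SNR the triangle inequality arranges the nodes in nested clusters. We show that every cut has the DMT of a bank of independent i.i.d.\ MIMO channels, one for each cluster. We then turn to single-antenna half-duplex relays. In every geometry, a fixed schedule attains the full-duplex DMT for all multiplexing gains up to the SNR exponent of the weakest link, and this range cannot be enlarged in general. Finally, a single-antenna source with $N$ half-duplex relays at proximity gain $\eta$ attains the entire $(N+1)\times n$ MIMO DMT to a destination with $n\ge2$ antennas if and only if $N\ge n$ and $\eta\ge n$.
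\end{abstract}

\section{Introduction}

Terminals that are close to one another can pool their antennas. If the links between them are stronger than the link to the destination, pooling raises the multiplexing gain as well as the diversity. Nagpal, Pawar, Tse and Nikoli\'c \cite{nagpal} brought this effect into the DMT framework of \cite{zt} by letting the source--relay SNR grow as $\rho^{\eta}$ while the other SNRs grow as $\rho$. They solved the case of one half-duplex relay between a single-antenna source and a two-antenna destination. There the largest multiplexing gain is $2-1/\eta$, and a fixed schedule is optimal for multiplexing gains $r\le1$.

Other work has enlarged the network in one respect at a time. A single relay with several antennas is treated in \cite{lvy,kv} for equal SNR exponents, and a single-antenna relay with unequal exponents in \cite{kod}. Networks with many relays and equal exponents are treated in \cite{pat,sbk}. Clustered relays and cooperative multiplexing are also studied in \cite{ye,fan}. For general networks, quantize-map relaying reduces the DMT to the outage exponents of the cuts \cite{adt}. But a cut is a Gaussian matrix whose entries have many different variances, and the eigenvalue densities used in \cite{zt,lvy,kv} are not available for it. To our knowledge, no formula for a general placement of nodes was known.

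Theorem~\ref{thm:main} gives such a formula for full-duplex relays. It is also an upper bound for half-duplex relays, and we show that fixed schedules meet it in two settings. Theorem~\ref{thm:low} extends the fixed-schedule result of \cite{nagpal} to every geometry and any number of relays. Theorem~\ref{thm:high} and Corollary~\ref{cor:iff} determine when half-duplex relays act as a complete transmit array. In particular, the half-duplex loss found in \cite{nagpal} disappears, for every $r$ and $\eta$, once a second relay is added. We do not determine the half-duplex DMT at high rates for a general geometry.

The results rest on three techniques.
\begin{enumerate}
\item \emph{Clusters.} SNR exponents that come from distances satisfy an ultrametric inequality, so the nodes form a tree of clusters. Hierarchies of clusters are familiar from capacity scaling \cite{olt}. Here the tree gives an exact decomposition of the DMT.

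\item \emph{Elimination in place of eigenvalues.} Gaussian elimination with complete pivoting preserves volume, and under the ultrametric inequality it also preserves the SNR exponents. This yields the outage exponent of a cut directly. Pivoted QR decompositions were used for the DMT of i.i.d.\ channels in \cite{jv}.

\item \emph{Scheduling by diagonals.} A half-duplex schedule involves many overlapping submatrices of one channel matrix. We show that their minors can be replaced by their diagonal terms, so that designing a schedule becomes a packing problem. The replacement is an elementary version of an idea from algebra \cite{sturmfels,dk}. The layout of the diagonals is that of D-BLAST \cite{foschini}.
\end{enumerate}

\section{System Model}\label{sec:model}

A source $S$ with $m$ antennas communicates with a destination $D$ with $n$ antennas, helped by $N$ relays with any numbers of antennas. Let $T$ be the total number of antennas. The gain from antenna $l$ of node $u$ to antenna $k$ of node $v\ne u$ is
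\[
g_{kl}=\rho^{\eta_{uv}/2}h_{kl}.
\]
The $h_{kl}$ are i.i.d.\ $\cn(0,1)$ and stay fixed during a codeword. Noises are i.i.d.\ $\cn(0,1)$, and each antenna has unit average power in each codeword. We write $\eta_{kl}$ for $\eta_{uv}$ and put $\eta_{uu}=\infty$. Logarithms are natural, and $c$ denotes positive constants that do not depend on $\rho$.

Suppose that the mean SNR of a link is $\rho\,\mathrm{dist}(u,v)^{-\alpha}$, with positions that may depend on $\rho$. Since $\mathrm{dist}(u,v)\le2\max\{\mathrm{dist}(u,w),\mathrm{dist}(w,v)\}$, the limiting exponents satisfy
\begin{equation}\label{eq:ultra}
\eta_{uv}\ge\min\{\eta_{uw},\eta_{wv}\}.
\end{equation}
A link below the noise level is given exponent $0$, which preserves \eqref{eq:ultra}. We call any symmetric array of nonnegative exponents satisfying \eqref{eq:ultra} a \emph{geometry}.

For $t\ge0$, the relation $\eta_{uv}>t$ is an equivalence relation on the nodes. Its classes are the \emph{clusters at level $t$}. A set $C$ of two or more nodes is a cluster for an interval of levels, possibly empty, whose length we call its \emph{width} $L_C$. At most $N+1$ sets have positive width. For example, the network of \cite{nagpal} has the cluster $\{S,R,D\}$ of width $1$ and the cluster $\{S,R\}$ of width $\eta-1$.

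A cut is a set $\Omega$ of nodes containing $S$ but not $D$. Let $G_\Omega$ be the matrix of gains whose columns are the antennas in $\Omega$ and whose rows are the antennas outside $\Omega$. A state $x$ of a half-duplex network specifies which relays listen and which transmit. Let $G_{\Omega,x}$ be the submatrix of transmitting columns and listening rows. A schedule $\lambda$ spends a fraction $\lambda_x$ of the time in state $x$, and gives the cut the value
\[
I_\Omega(\lambda)=\sum_x\lambda_x\log\det(I+G_{\Omega,x}G_{\Omega,x}^\dagger).
\]
With full-duplex relays there is a single state, in which all of $G_\Omega$ is active. We use the following form of the cut-set bound \cite{adt,od}. Even if every node knows the channel realization, no scheme is reliable at a rate above
\begin{equation}\label{eq:cutset}
\max_\lambda\min_\Omega I_\Omega(\lambda)+\kappa,
\end{equation}
where $\kappa$ depends only on $T$.

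The DMT at $r>0$ is the best exponent with which the outage probability at rate $r\log\rho$ can decay, for long codewords. At $r=0$ it is defined by continuity. We write $\dfd$ for the DMT with full-duplex relays. For half-duplex relays we follow \cite{nagpal} and distinguish three kinds of schedule.
\begin{itemize}
\item \emph{Global:} the schedule may depend on all channel gains.
\item \emph{Local:} each relay schedules itself from its incoming gains.
\item \emph{Blind:} the schedule is fixed in advance.
\end{itemize}
Their tradeoffs satisfy $d_{blind}\le d_{local}\le d_{global}\le\dfd$.

\section{Diversity-Multiplexing Tradeoff}\label{sec:dmt}

Let $d_{a,b}$ be the DMT of the i.i.d.\ $a\times b$ MIMO channel \cite{zt}. It is the convex piecewise linear function through the points $(j,(a-j)(b-j))$, $0\le j\le\min\{a,b\}$. Given a cut $\Omega$, let $a_C$ and $b_C$ be the numbers of antennas of cluster $C$ inside and outside $\Omega$.

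\begin{thm}\label{thm:main}
For every geometry and all antenna numbers, the optimal DMT with full-duplex relays is
\[
\dfd(r)=\min_\Omega d_\Omega(r),
\]
where
\begin{equation}\label{eq:main}
d_\Omega(r)=\min\Big\{\sum_C L_C\,d_{a_C,b_C}(r_C):\ \sum_C L_Cr_C\le r\Big\}
\end{equation}
and $0\le r_C\le\min\{a_C,b_C\}$. The function $d_\Omega$ is the outage exponent of $\log\det(I+G_\Omega G_\Omega^\dagger)$.
\end{thm}

Thus a cut has the DMT of independent parallel channels, in which cluster $C$ supplies an i.i.d.\ $a_C\times b_C$ channel at SNR $\rho^{L_C}$. The minimum in \eqref{eq:main} is found by sorting. For each $i=1,\dots,\min\{a_C,b_C\}$, cluster $C$ contributes a line segment of width $L_C$ and slope $-(a_C+b_C+1-2i)$. The graph of $d_\Omega$ starts at height
\[
W(\Omega)=\sum_CL_Ca_Cb_C=\sum_{k\notin\Omega,\,l\in\Omega}\eta_{kl}
\]
and runs through these segments, steepest first.

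\begin{cor}
With full-duplex relays, the largest diversity is $\min_\Omega W(\Omega)$ and the largest multiplexing gain is
\[
r^*=\min_\Omega\sum_CL_C\min\{a_C,b_C\}.
\]
\end{cor}

As an example, let $S$ and $N$ single-antenna relays have mutual exponent $\eta\ge1$, and let all links to $D$ have exponent $1$. A cut that leaves $q$ relays with $D$ consists of an $(m+N-q)\times(n+q)$ channel of width $1$ and an $(m+N-q)\times q$ channel of width $\eta-1$. The bottleneck can separate relays that are next to each other. For $m=N=2$, $n=16$, $\eta=5$ and $r=3$, the cuts $q=0,1,2$ have exponents $13,12,13$.

The upper bound in Theorem~\ref{thm:main} is proved below, and the matching lower bound in Section~\ref{sec:scheme}. Both use the same description of $d_\Omega$.

\subsection{Patterns and elimination}

Fix a cut and write $G=G_\Omega$. A \emph{pattern} is a list of positions $(k_1,l_1),\dots,(k_p,l_p)$ of $G$, in distinct rows and distinct columns, together with levels
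\[
0\le\sigma_i\le\eta_{k_il_i}.
\]
Row $k_i$ and column $l_i$ are given level $\sigma_i$, and all other rows and columns level $0$. Let $\mu_{kl}$ be the larger of the levels of row $k$ and column $l$. The \emph{rate} of the pattern is $\sum_i\sigma_i$, and its \emph{cost} is $\sum_{k,l}(\eta_{kl}-\mu_{kl})^+$.

\begin{lem}\label{lem:pattern}
$d_\Omega(r)$ is the least cost of a pattern of rate at most $r$.
\end{lem}

The proof is in Appendix~\ref{app:pattern}.

Given a list of positions, perform Gaussian elimination with these pivots in order. Step $i$ subtracts $g_{kl_i}g_{k_il}/g_{k_il_i}$, computed from the current values, from each entry with $k\ne k_i$ and $l\ne l_i$. It then deletes row $k_i$ and column $l_i$. Let $v_{kl}$ be the value of entry $(k,l)$ when it is deleted, or its final value if it is never deleted. We use three standard facts.
\begin{itemize}
\item[(E1)] $v_{kl}-g_{kl}$ is a function of the entries of $G$ deleted at earlier steps. Hence the change of variables $G\mapsto(v_{kl})$ preserves Lebesgue measure.
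\item[(E2)] The product of the pivots $v_{k_il_i}$ is, up to sign, a minor of $G$.
\item[(E3)] $G=G_0+G_1+\dots+G_p$, where $G_0$ holds the entries that are never deleted. The rank one matrix $G_i$ has entries $v_{kl_i}v_{k_il}/v_{k_il_i}$ on the rows and columns present at the start of step $i$, and is zero elsewhere.
\end{itemize}
Applying \eqref{eq:ultra} along the path $k,l_i,k_i,l$ gives
\begin{equation}\label{eq:path}
\eta_{kl}\ge\min\{\eta_{kl_i},\eta_{k_il_i},\eta_{k_il}\}.
\end{equation}

\subsection{Cut-set DMT upper bound}

Let $0\le r'<r$. Take a pattern of rate at most $r'$ and cost $d_\Omega(r')$, ordered so that $\sigma_1\ge\dots\ge\sigma_p$. Eliminate in this order, and consider the event
\begin{align*}
|v_{kl}|^2&\le\rho^{\min\{\eta_{kl},\mu_{kl}\}}&&\text{for all }k,l,\\
|v_{k_il_i}|^2&\ge\tfrac14\rho^{\sigma_i}&&\text{for all }i.
\end{align*}
By (E1), this set of matrices has volume at least $c\prod_{k,l}\rho^{\min\{\eta_{kl},\mu_{kl}\}}$.

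An entry deleted at step $i$ has $\mu_{kl}=\sigma_i$. So on this event the $(k,l)$ entry of $G_i$ has squared modulus at most $4\rho^{y+z-\sigma_i}$, where
\[
y=\min\{\eta_{kl_i},\sigma_i\},\qquad z=\min\{\eta_{k_il},\sigma_i\}.
\]
Since $\sigma_i\le\eta_{k_il_i}$, inequality \eqref{eq:path} gives
\[
y+z-\sigma_i\le\min\{y,z\}\le\min\{\eta_{kl},\sigma_i\}.
\]
The entries of $G_0$ have modulus at most $1$. These bounds have two consequences.

First, by (E3), every $h_{kl}$ is bounded by a constant. The density of $G$ on the event is therefore at least $c\prod_{k,l}\rho^{-\eta_{kl}}$, and the event has probability at least $c\rho^{-d_\Omega(r')}$.

Second, $\|G_i\|\le c\rho^{\sigma_i/2}$ and $\|G_0\|\le c$. Subtracting $G_1+\dots+G_{i-1}$, which has rank less than $i$, shows that the $i$th largest singular value of $G$ is at most $c\rho^{\sigma_i/2}$ for $i\le p$, and at most $c$ for $i>p$. Hence
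\[
\log\det(I+GG^\dagger)\le r'\log\rho+c .
\]
By \eqref{eq:cutset}, the event is an outage at rate $r\log\rho$ for large $\rho$. Letting $r'\uparrow r$ proves $\dfd(r)\le d_\Omega(r)$ for every cut.

\section{Achievability: Relaying Scheme}\label{sec:scheme}

\subsection{Quantize-map relaying}

In quantize-map relaying, each relay quantizes what it hears at the noise level and maps the result to a random codeword. Only $D$ needs the channel realization. We use the following theorem, which holds for full-duplex and half-duplex relays.

\begin{thm}[\cite{adt}; see also \cite{pat,od}]\label{thm:qmf}
There is a constant $\kappa$, depending only on $T$, such that for every fixed schedule $\lambda$ and rate $\mathcal R$, quantize-map relaying is reliable on every realization with $\min_\Omega I_\Omega(\lambda)\ge\mathcal R+\kappa$.
\end{thm}

There are finitely many cuts, so it remains to bound the outage probability of each one.

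\subsection{Outage exponent of a cut}

Fix $\epsilon>0$. Outside an event whose probability decays faster than any power of $\rho$, all $|h_{kl}|^2\le\rho^{\epsilon/2}$. Assume this from now on.

Perform elimination on $G=G_\Omega$, always choosing as pivot an entry of largest modulus. Stop when no remaining entry has modulus above $1$. Because the pivot is largest, the update at step $i$ satisfies
\[
\Big|\frac{g_{kl_i}g_{k_il}}{g_{k_il_i}}\Big|\le\min\{|g_{kl_i}|,|g_{k_il_i}|,|g_{k_il}|\}.
\]
Suppose that every current entry satisfies $|g_{kl}|\le K\rho^{\eta_{kl}/2}$. By \eqref{eq:path}, the same holds after the step with $2K$ in place of $K$. There are at most $T$ steps, so for large $\rho$,
\begin{equation}\label{eq:stable}
|v_{kl}|^2\le\rho^{\eta_{kl}+\epsilon}\quad\text{for all }k,l.
\end{equation}

Write $|v_{k_il_i}|^2=\rho^{\tau_i}$ with $\tau_i>0$, and put
\[
\sigma_i=\min\{\eta_{k_il_i},\ \epsilon\lfloor\tau_i/\epsilon\rfloor\}.
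\]
The pivots with these levels form a pattern. It belongs to a finite set of patterns that does not depend on $\rho$. By \eqref{eq:stable}, $\sigma_i\le\tau_i\le\sigma_i+\epsilon$. An entry deleted at step $i$ is no larger than the pivot, and an entry that is never deleted has modulus at most $1$. Therefore
\begin{equation}\label{eq:small}
|v_{kl}|^2\le\rho^{\mu_{kl}+\epsilon}\quad\text{for all }k,l.
\end{equation}

By the Cauchy--Binet formula, $\det(I+GG^\dagger)$ is the sum of the squared moduli of all minors of $G$, including the empty minor $1$. So if $\log\det(I+GG^\dagger)\le r\log\rho$, then (E2) gives $\sum_i\sigma_i\le\sum_i\tau_i\le r$. By Lemma~\ref{lem:pattern}, the pattern then has cost at least $d_\Omega(r)$.

Now fix one such pattern, and bound the unconditional probability of \eqref{eq:small} for elimination with its pivots. Reveal the entries of $G$ in the order in which they are deleted, with the undeleted entries last. By (E1), given the entries already revealed, $v_{kl}$ is a shift of the Gaussian variable $g_{kl}$. Its density is at most $\rho^{-\eta_{kl}}/\pi$, so it satisfies \eqref{eq:small} with probability at most $\rho^{-(\eta_{kl}-\mu_{kl}-\epsilon)^+}$. Multiplying over the entries and summing over the finitely many patterns gives
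\[
\Prob\{\log\det(I+GG^\dagger)\le r\log\rho\}\le c\,\rho^{-d_\Omega(r)+T^2\epsilon}.
\]
Since $\epsilon$ is arbitrary and $d_\Omega$ is continuous, Theorem~\ref{thm:qmf} completes the proof of Theorem~\ref{thm:main}.

\section{Achievability: Listen-Transmit Schedule}\label{sec:hd}

In this section all relays are half-duplex and have one antenna, so $T=m+n+N$.

Fix an order of the rows and an order of the columns of a gain matrix. A \emph{chain} $\Gamma$ is a set of positions along which the row and column indices both increase strictly. Let $M(\Gamma)$ be the minor on its rows and columns, with $M(\emptyset)=1$.

\begin{lem}\label{lem:chain}
(a) Let $g\sim\cn(0,\rho^\eta)$, let $A_i\ne0$ and $B_i$ be constants, and let $w_i\ge0$ have sum $w<1$. Then
\[
\E\prod_i|A_ig+B_i|^{-2w_i}\le\frac{2}{1-w}\,\rho^{-\eta w}\prod_i|A_i|^{-2w_i}.
\]
(b) If the chains $\Gamma_i$ are pairwise disjoint and $0<s<1$, then
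\[
\E\prod_i|M(\Gamma_i)|^{-2s}\le c\,\rho^{-s\sum_i\sum_{(k,l)\in\Gamma_i}\eta_{kl}}.
\]
\end{lem}

The proof is in Appendix~\ref{app:chain}. The chains may share rows and columns, so the minors in (b) need not be independent.

We will bound each log determinant from below by a single minor. By Markov's inequality, if $\theta>0$ and
\begin{equation}\label{eq:chernoff}
\E\,e^{-s\theta I_\Omega(\lambda)}\le c_s\,\rho^{-sE}\quad\text{for all }0<s<1,
\end{equation}
then the cut has outage exponent at least $E-\theta r$.

\subsection{Blind scheduling at low rates}

Let $\eta_{\min}$ be the smallest exponent in the network, and let $W=\min_\Omega W(\Omega)$. With the normalization $\eta_{SD}=1$, we have $\eta_{\min}=1$ unless some relay is much farther from the terminals than they are from each other.

\begin{thm}\label{thm:low}
In every geometry, for $0\le r\le\eta_{\min}$,
\[
d_{blind}(r)=d_{global}(r)=\dfd(r)=W-(T-1)r .
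\]
For a suitable ordering of the relays, this is achieved when the $i$th relay listens during the first $(m+i-1)/(T-1)$ of each block and transmits during the rest.
\end{thm}

For the network of \cite{nagpal}, we have $T=4$ and $W=\min\{\eta+2,4\}$, and we recover their listening fraction $1/3$. The same network shows that the range of $r$ cannot be enlarged in general. For $\eta=2$ and $1<r\le3/2$, they find $d_{global}(r)=(3-2r)/(2-r)$, which is less than $\dfd(r)=2-r$.

\begin{IEEEproof}
The set of all nodes is a cluster of width $\eta_{\min}$. In every cut it contributes a segment of slope $-(T-1)$. Theorem~\ref{thm:main} therefore gives $\dfd(r)\le W-(T-1)r$ for $r\le\eta_{\min}$.

For achievability, give each pair of nodes a capacity equal to the sum of $\eta_{kl}$ over their antenna pairs. By the max-flow min-cut theorem, there is an acyclic flow of value $W$ from $S$ to $D$. Order the nodes, with $S$ first and $D$ last, so that this flow only moves forward. Number the antennas $1,\dots,T$ in the same order, and call a link \emph{forward} if it leads to a higher number. The exponents of the forward links that leave any cut add up to at least $W$.

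Use $T-1$ slots of equal length. In slot $t$, the relays with antenna number at most $t$ transmit and the others listen. This is the schedule in the statement.

Fix a cut. Let $u_1<\dots<u_a$ be the antennas inside it and $u'_1<\dots<u'_b$ those outside, so that $a+b=T$. For $1\le t\le T-1$, let $\Gamma_t$ be the set of forward links $u_i\to u'_j$ with $i+j=t+1$. These sets partition the forward links leaving the cut. They are chains when the columns are ordered increasingly and the rows decreasingly.

Let $i_t$ and $j_t$ count the antennas $u_i$ and $u'_j$ that are at most $t$, so that $i_t+j_t=t$. Suppose $i+j=t+1$. If $i>i_t$, then $j\le j_t$, so $u'_j\le t<u_i$ and the link is not forward. Every link of $\Gamma_t$ thus has $i\le i_t$ and $j>j_t$, that is, $u_i\le t<u'_j$. Hence $M(\Gamma_t)$ is a minor of the matrix that is active in slot $t$, and
\[
(T-1)I_\Omega(\lambda)\ge\sum_t\log|M(\Gamma_t)|^2 .
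\]
Lemma~\ref{lem:chain}(b) gives \eqref{eq:chernoff} with $\theta=T-1$ and $E=W$. Theorem~\ref{thm:qmf} finishes the proof.
\end{IEEEproof}

\subsection{Blind scheduling at high rates}

We now take the setting of \cite{nagpal} with $N$ relays and $n\ge2$ destination antennas. The source has one antenna, every source--relay link has exponent $\eta\ge1$, and every link to $D$ has exponent $1$. The exponents between relays will not matter.

\begin{thm}\label{thm:high}
Let $N\ge n\ge2$, and let each relay listen for a fraction $1/N$ of the time while all the others transmit. This blind schedule achieves the full-duplex DMT for all $r$ in both of the following cases.
\begin{enumerate}
\item If $\eta\ge n$, the DMT is $d_{N+1,n}(r)$.
\item If $\eta\le n-\lfloor(n-1)^2/4\rfloor/N$, the DMT is
\[
n(1-r)^++N(\eta-r)^+ .
\]
\end{enumerate}
\end{thm}

For $n=2$ the two cases cover every $\eta$. With two or more relays, the largest multiplexing gain is then $\min\{\eta,2\}$, compared with $2-1/\eta$ for one relay. For $n\ge3$ the theorem leaves open an interval of values of $\eta$ just below $n$, whose length tends to zero as $N$ grows. Relays that take turns are also used in \cite{yb,fan}.

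\begin{IEEEproof}
By Theorem~\ref{thm:main}, the two expressions are the full-duplex exponents of the cut that isolates $D$ and the cut that isolates $S$. So both are upper bounds.

For achievability, fix $j,j'\in\{0,\dots,n-1\}$ and put
\begin{align*}
\theta&=N+n-j-j',\\
E_D&=(N+1)n-\tfrac12j(j+1)-\tfrac12j'(j'+1),\\
E_S&=\eta\min\{\theta,N\}+(\theta-N)^+ .
\end{align*}
We show that a cut $\Omega$ containing $p$ relays satisfies \eqref{eq:chernoff} with
\begin{equation}\label{eq:mix}
E=\frac pN\,E_D+\frac{N-p}N\,E_S .
\end{equation}

\emph{Diagonals.} Take a grid with $n$ rows, one for each antenna of $D$, and $N+1$ columns. Column $n$ belongs to $S$. The other columns are assigned to the relays by a uniformly random bijection $\pi$. For $1-n\le\delta\le N$, diagonal $\delta$ consists of the cells $(y,y+\delta)$. Discard the first $j$ and the last $j'$ diagonals. The remaining $\theta$ diagonals contain $E_D$ cells.

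Every diagonal misses at least one relay column. This could only fail if $N=n$ and the diagonal has $n$ cells. But then $\delta\in\{0,1\}$, and one of its cells lies in column $n$. Choose a missed relay column $\iota(\delta)$ for each $\delta$.

The diagonals $\delta=0,\dots,n-1-j'$ are retained, and each meets column $n$. There are at least $\theta-N$ of them. \emph{Mark} $(\theta-N)^+$ of them, leaving $\min\{\theta,N\}$ retained diagonals unmarked.

\emph{Minors.} Given $\pi$ and a retained $\delta$, let $R$ be the relay in column $\iota(\delta)$. Let $\Gamma_{\delta,\pi}$ consist of the cells of diagonal $\delta$ whose columns belong to nodes in $\Omega$, and let $M_{\delta,\pi}=M(\Gamma_{\delta,\pi})$.

We make one exception, when $R\notin\Omega$ and $\delta$ is unmarked. In that case, remove from $\Gamma_{\delta,\pi}$ its cell in the column of $S$, if it has one. Let $M_{\delta,\pi}$ be the minor on the rows and columns of $\Gamma_{\delta,\pi}$ together with row $R$ and column $S$.

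In either case, $M_{\delta,\pi}$ is a minor of the cut matrix in the state where $R$ listens. For each $\delta$, the relay $R$ is uniformly distributed. Therefore
\[
e^{-s\theta I_\Omega(\lambda)}\le\prod_{\pi}\prod_\delta|M_{\delta,\pi}|^{-2s/N!}.
\]

\emph{Source--relay links.} For $R\notin\Omega$, the gain $g_{RS}$ appears only in the exceptional minors with listener $R$. Each of these equals $\pm g_{RS}M(\Gamma_{\delta,\pi})$ plus terms free of $g_{RS}$. Their weights $s/N!$ add up to $s\min\{\theta,N\}/N<1$. Integrate out these $N-p$ gains one at a time, using Lemma~\ref{lem:chain}(a). This replaces every $M_{\delta,\pi}$ by $M(\Gamma_{\delta,\pi})$ and produces the factor
\[
c\,\rho^{-s\eta\min\{\theta,N\}(N-p)/N}.
\]

\emph{Links to $D$.} For fixed $\pi$, the sets $\Gamma_{\delta,\pi}$ are disjoint chains whose links have exponent $1$. By H\"older's inequality over $\pi$ and Lemma~\ref{lem:chain}(b), the remaining expectation is at most $c\rho^{-sK}$, where $K$ is the mean of $\sum_\delta|\Gamma_{\delta,\pi}|$ over $\pi$.

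The cell of $S$ on a marked diagonal is always present. Any other cell is present with probability $p/N$: it requires either that its own relay lie in $\Omega$ or, for a cell of $S$, that the listener lie in $\Omega$. Thus
\[
K=\frac pN\,E_D+\frac{N-p}{N}(\theta-N)^+ ,
\]
which proves \eqref{eq:mix}. By Theorem~\ref{thm:qmf}, the schedule achieves diversity at least $\min\{E_D,E_S\}-\theta r$ for every choice of $j,j'$.

\emph{Case 1.} Take $j=j'$. If $\theta\le N$, then $E_D\le n\theta\le E_S$. If $\theta>N$, then $E_S\ge nN+n-2j\ge E_D$, because $j(j+1)\ge2j$. The lines $E_D-\theta r$ for $j=0,\dots,n-1$ are the linear pieces of $d_{N+1,n}$.

\emph{Case 2.} The choice $j=j'=0$ gives $E_S\le E_D$ and the line $\eta N+n-(N+n)r$. The choice $j=\lceil n/2\rceil$, $j'=\lfloor n/2\rfloor$ gives $\theta=N$ and
\[
E_D=Nn-\lfloor(n-1)^2/4\rfloor\ge\eta N=E_S,
\]
and hence the line $N(\eta-r)$. These two lines form the stated curve.
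\end{IEEEproof}

\subsection{Local and global scheduling}

In the ranges of Theorems~\ref{thm:low} and~\ref{thm:high}, the blind schedule meets the full-duplex bound, so local and global scheduling gain nothing. They also cannot relax the conditions for a complete virtual array.

\begin{cor}\label{cor:iff}
In the setting of the previous subsection, let $N\ge1$ and $n\ge2$. Under each of the three scheduling models, the DMT equals $d_{N+1,n}(r)$ for all $r$ if and only if $N\ge n$ and $\eta\ge n$.
\end{cor}

\begin{IEEEproof}
Sufficiency is Theorem~\ref{thm:high}. If $\eta<n$, the cut $\{S\}$ limits the diversity to $n+N\eta<(N+1)n=d_{N+1,n}(0)$.

Now let $N<n$. With probability tending to one, all $|h_{kl}|^2\le\log\rho$. For such a realization and any schedule, let $\phi$ be the fraction of time in which some relay listens. Up to $o(\log\rho)$, the cut isolating $S$ has value at most $(1+\phi(\eta-1))\log\rho$. The cut isolating $D$ has value at most $(N+1-\phi)\log\rho$, to the same accuracy. Averaging these with weights $1/\eta$ and $1-1/\eta$ eliminates $\phi$. By \eqref{eq:cutset}, $d_{global}(r)=0$ for
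\[
r>N+1-N/\eta ,
\]
whereas $d_{N+1,n}(r)>0$ for all $r<N+1$.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lem:pattern}}\label{app:pattern}

Take any pattern. If $\sigma_i>t$, then $\eta_{k_il_i}>t$, so $k_i$ and $l_i$ lie in the same cluster at level $t$. Let $\nu_C(t)$ be the number of such positions in cluster $C$. Then $C$ has exactly $a_C-\nu_C(t)$ columns and $b_C-\nu_C(t)$ rows of level at most $t$. Counting the entries with $\mu_{kl}\le t<\eta_{kl}$ and integrating over $t$ gives
\begin{align}
\text{rate}&=\int_0^\infty\sum_C\nu_C(t)\,dt,\label{eq:rate}\\
\text{cost}&=\int_0^\infty\sum_C(a_C-\nu_C(t))(b_C-\nu_C(t))\,dt,\label{eq:cost}
\end{align}
where the sums run over the clusters at level $t$. Clusters with a single node contribute nothing.

Let $r_C$ be the average of $\nu_C(t)$ over the levels at which $C$ is a cluster. The rate is $\sum_CL_Cr_C$. By convexity of $d_{a_C,b_C}$, the cost is at least $\sum_CL_Cd_{a_C,b_C}(r_C)$. So every pattern of rate at most $r$ has cost at least $d_\Omega(r)$.

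It remains to find a pattern that attains this value. For an integer $\theta\ge1$, the number of segments of $d_{a,b}$ with slope at most $-\theta$ is
\[
J_\theta(a,b)=\min\big\{a,\ b,\ \lfloor(a+b+1-\theta)^+/2\rfloor\big\}.
\]
Each of the three terms is nondecreasing and superadditive in $(a,b)$, and hence so is $J_\theta$. Also $J_{\theta+1}\le J_\theta$.

Put $r_\theta=\sum_CL_CJ_\theta(a_C,b_C)$. Then $r_\theta=0$ for large $\theta$, and $d_\Omega$ vanishes from $r_1$ on. We may therefore assume $r_{\theta+1}\le r\le r_\theta$ for some $\theta\ge1$. Define target values
\[
\nu_C(t)=\begin{cases}J_\theta(a_C,b_C),&t<t_0,\\ J_{\theta+1}(a_C,b_C),&t\ge t_0,\end{cases}
\]
choosing $t_0$ by continuity so that the right side of \eqref{eq:rate} equals $r$. These targets use every segment steeper than $-\theta$, and otherwise only segments of slope $-\theta$. So the right side of \eqref{eq:cost} equals $d_\Omega(r)$.

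To realize the targets, divide the levels into finitely many intervals $[t',t'')$ on which the clusters and the targets are constant. Process the intervals from the highest to the lowest. By superadditivity and monotonicity, the number of positions already chosen inside a cluster $C$ does not exceed its current target. Since the target is at most $\min\{a_C,b_C\}$, we can reach it by adding positions in unused rows and columns of $C$. Give the new positions level $t''$. This is allowed, because any two antennas of $C$ have exponent at least $t''$. The resulting pattern has the required $\nu_C(t)$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

(a) The case $w=0$ is trivial, so let $w>0$. For $h\sim\cn(0,1)$ and any $b\in\mathbb C$,
\[
\E|h+b|^{-2w}\le1+\frac1\pi\int_{|z|<1}|z|^{-2w}\,dz\le\frac2{1-w}.
\]
Hence $\E|A_ig+B_i|^{-2w}\le\frac{2}{1-w}\rho^{-\eta w}|A_i|^{-2w}$. H\"older's inequality with exponents $w/w_i$, over the indices with $w_i>0$, gives the claim.

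(b) We use induction on the total number of positions in the chains. Among these positions, take the smallest row $k$, and then the smallest column $l$ used in that row.

Suppose that $M(\Gamma_i)$ involves $g_{kl}$. Then $k$ is a row of $\Gamma_i$, and by minimality it is the first row. So $\Gamma_i$ begins at some position $(k,l')$, and $l'\ge l$ by the choice of $l$. Also $l$ is a column of $\Gamma_i$, so $l\ge l'$. Thus $\Gamma_i$ begins at $(k,l)$.

Since the chains are disjoint, exactly one minor involves $g_{kl}$. It equals
\[
g_{kl}\,M(\Gamma_i\setminus\{(k,l)\})+\text{terms free of }g_{kl},
\]
and the coefficient of $g_{kl}$ is nonzero almost surely. Integrating over $g_{kl}$ with part (a) produces the factor $c\rho^{-s\eta_{kl}}$ and removes $(k,l)$ from $\Gamma_i$. The induction hypothesis applies to the remaining chains. \hfill$\blacksquare$

\end{document}
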